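\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cU{\mathcal U}
\def\cX{\mathcal X}
\def\cZ{\mathcal Z}
\def\pp{\mathbf p}
\def\vv{\mathbf v}
\def\ww{\mathbf w}
\def\xx{\mathbf x}
\def\us{\underline{\sigma}}
\def\norm#1{\left\|#1\right\|}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\td}{td}

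\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Stable Complexes on K3 Surfaces without Wall-Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a primitive Mukai vector and a generic Bridgeland stability condition, the moduli space of stable complexes on a projective K3 surface is known to be a hyperk\"ahler variety of $\mathrm{K3}^{[n]}$-type. We give a short proof of this theorem in which no wall is analyzed. After a suitable autoequivalence, all the walls met by a given path of stability conditions disappear when the surface is deformed to Picard rank one. The argument is the same for spherical, isotropic and positive classes, and it needs no Fourier--Mukai partner.
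\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X$ be a complex projective K3 surface. Its Hilbert schemes of points are hyperk\"ahler varieties, and they are the simplest moduli spaces of stable sheaves on $X$. Bridgeland \cite{Bri07,Bri08} extended stability from sheaves to objects of the derived category $D^b(X)$. The role of the ample cone is then played by a connected complex manifold $\Stab^\dagger(X)$ of stability conditions. Each class $\vv$ in the algebraic Mukai lattice $N(X):=H^*_{\mathrm{alg}}(X,\Z)$ determines a set of walls in this manifold, and the moduli space $M_\sigma(\vv)$ of $\sigma$-stable objects of class $\vv$ changes only when $\sigma$ meets a wall. Moduli spaces of Gieseker stable sheaves appear in the large volume limit.

This paper contains a short proof of the basic structure theorem for these spaces.

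\begin{Thm}[Main Theorem]
Let $X$ be a K3 surface, let $\vv\in N(X)$ be primitive, and let $\sigma\in\Stab^\dagger(X)$ be $\vv$-generic.
\begin{enumerate}[{\rm (1)}]
\item We have $M_\sigma(\vv)\neq\emptyset$ exactly when $\vv^2\geq-2$. In that case $M_\sigma(\vv)$ is a smooth projective hyperk\"ahler variety, its dimension is $\vv^2+2$, and it is a deformation of a Hilbert scheme of points on a K3 surface.
\item The Mukai homomorphism $\theta_\vv$ induces a Hodge isometry
\[
H^2(M_\sigma(\vv),\Z)\cong
\begin{cases}\vv^\perp&\text{if }\vv^2>0,\\ \vv^\perp/\Z\vv&\text{if }\vv^2=0,\end{cases}
\]
where $\vv^\perp\subset H^*(X,\Z)$.
\end{enumerate}
\end{Thm}

For Gieseker stability the theorem was completed by Yoshioka \cite{Yos99,Yos01}, after work of Beauville \cite{Bea83}, Mukai \cite{Muk84,Muk87}, Kuleshov \cite{Kul90}, G\"ottsche and Huybrechts \cite{GH96,Huy97} and O'Grady \cite{OG97}. For Bridgeland stability there are two approaches. Bayer and Macr\`i \cite{BM14}, extending \cite{MYY14}, identify $M_\sigma(\vv)$ with a moduli space of twisted sheaves on a Fourier--Mukai partner and apply the theorem for sheaves. Bottini \cite{Bot21} works with Bridgeland stability throughout, so that derived equivalences preserve stability automatically. His proof is the closest to ours, and we adopt its framework. Most of its length goes into reaching the chamber of the Hilbert scheme. For $\vv^2=-2$ and $\vv^2=0$ he classifies the walls and constructs the stable objects on the other side of each. For $\vv^2>0$ he uses the isotropic case to produce a Fourier--Mukai partner, and then determines the walls for Hilbert schemes on K3 surfaces of special degrees.

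We replace all of these steps by a direct proof of one statement.

\begin{Thm}[Theorem \ref{thm:independence}]
Let $X$ have Picard rank at least two, and let $\vv\in N(X)$ be primitive with $\vv^2\geq-2$. If $\sigma,\sigma'\in\Stab^\dagger(X)$ are $\vv$-generic, then $M_\sigma(\vv)$ and $M_{\sigma'}(\vv)$ are deformation equivalent, compatibly with their Mukai homomorphisms.
\end{Thm}

The idea is the following. Join $\sigma$ to $\sigma'$ by a path. Only finitely many classes can destabilize an object of class $\vv$ along it. Having fixed the path, we choose an autoequivalence and a polarization $H$ so that $\vv$ is moved into the sublattice $\Z\oplus\Z H\oplus\Z$, while all the destabilizing classes are moved out of it. We then deform $X$, together with the path, to a surface with Picard group $\Z H$. There the destabilizing classes are no longer algebraic, so the path meets no wall, and its two ends have the same moduli space.

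Once the choice of chamber is irrelevant, it remains to bring $\vv$ to the form $(1,0,1-n)$, which takes a few lines. The tools are:
\begin{enumerate}
\item tensor products with line bundles, and the spherical twist around $\cO_X$;
\item the general theory of stability conditions over a curve \cite{BL+21}, on which \cite{Bot21} also relies;
\item for projectivity, the Positivity Lemma of \cite{BM14} and a criterion of Villalobos-Paz \cite{VP21} valid for all smooth proper algebraic spaces.
\end{enumerate}
The only objects whose stability we take as known are ideal sheaves of points.

Several ideas are borrowed. Deforming the surface to remove the dependence on a polarization is classical \cite{GH96,OG97,Yos99}, and it is close in spirit to Huybrechts' comparison of birational symplectic manifolds \cite{Huy97}. Simplifying $\vv$ by twists, reflections and deformations is the strategy of \cite{Yos99,Yos01,PR18,Bot21}. Modifying a relative stability condition on a single fibre comes from \cite[Part VI]{BL+21}, where it serves to make all fibres generic. Projectivity is deduced as in \cite{DM21}. Our contribution is the observation that one autoequivalence and one deformation remove all the Bridgeland walls along a path, whatever their type.

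\subsection*{Structure of the paper}
Sections \ref{sec:stability} and \ref{sec:moduli} collect the facts we need about stability conditions and moduli spaces. Section \ref{sec:families} compares a polarized K3 surface with a deformation of Picard rank one. Section \ref{sec:walls} proves Theorem \ref{thm:independence}, and Section \ref{sec:reduction} deduces the Main Theorem.

\section{Review: Stability conditions on K3 surfaces}\label{sec:stability}

This section fixes the notation and recalls results of Bridgeland, Toda and Hartmann.

\subsection{Notation and basic results}
We identify $\Pic(X)$ with $\NS(X)$ and write $\rho(X)$ for its rank. The Mukai pairing on $H^*(X,\Z)$ is
\[
\big((r,D,s),(r',D',s')\big)=D.D'-rs'-r's .
\]
It has signature $(2,\rho(X))$ on $N(X)=\Z\oplus\NS(X)\oplus\Z$. We give $H^*(X,\Z)$ the weight two Hodge structure with $(2,0)$-part $H^{2,0}(X)$, and we set $v(E):=\ch(E)\sqrt{\td_X}$.

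Let $\Stab(X)$ be the manifold of numerical stability conditions on $D^b(X)$ with the support property. The central charge of $\sigma$ is $Z_\sigma=(\pi(\sigma),-)$ for a unique $\pi(\sigma)\in N(X)_\C$, and $\pi$ is a local homeomorphism \cite{Bri07}. A semistable object has a finite filtration with stable factors of the same phase. By Serre duality and Riemann--Roch, a stable object $E$ satisfies
\begin{equation}\label{eq:mukai}
v(E)^2=\ext^1(E,E)-2\geq-2 .
\end{equation}

Let $\cP(X)\subset N(X)_\C$ consist of the $\Omega$ such that $\Re\Omega$ and $\Im\Omega$ span a positive definite plane. Let $\cP_0(X)\subset\cP(X)$ be the complement of the hyperplanes $\delta^\perp$, for $\delta\in N(X)$ with $\delta^2=-2$. Fix a Euclidean norm on $N(X)_\R$. The orthogonal complement of a positive plane is negative definite. Hence for every compact $K\subset\cP(X)$ there are constants $a,b>0$ with
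\begin{equation}\label{eq:norm}
\norm{\ww}^2\leq a\,|(\Omega,\ww)|^2-b\,\ww^2\qquad\text{for all }\Omega\in K,\ \ww\in N(X)_\R .
\end{equation}

\begin{Thm}[Bridgeland]\label{thm:bridgeland}
Let $X$ be a K3 surface.
\begin{enumerate}[{\rm (1)}]
\item The map $\pi$ is a covering over $\cP_0(X)$.
\item For $\omega,B\in\NS(X)_\R$ with $\omega$ ample and $\omega^2>2$, tilting gives a stability condition $\sigma_{\omega,B}$ with $\pi(\sigma_{\omega,B})=e^{B+i\omega}\in\cP_0(X)$. It depends continuously on $(\omega,B)$, and tensoring with a line bundle $L$ sends it to $\sigma_{\omega,B+L}$.
\item Suppose that $\pi(\sigma)=e^{B+i\omega}$ with $\omega^2>2$, and that all skyscraper sheaves $\cO_x$ are $\sigma$-stable of phase $1$. Then $\omega$ is ample and $\sigma=\sigma_{\omega,B}$.
\end{enumerate}
\end{Thm}

Part (1) is \cite[Proposition 8.3]{Bri08}. For (2) see \cite[Sections 6 and 11]{Bri08} or \cite[Section 6]{MS17}. For (3) see \cite[Lemma 10.1 and the proof of Proposition 10.3]{Bri08}.

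\begin{Defi}
The \emph{distinguished component} $\Stab^\dagger(X)$ is the connected component of $\pi^{-1}(\cP_0(X))$ which contains the $\sigma_{\omega,B}$. For $\vv$ primitive, $\sigma$ is \emph{$\vv$-generic} if all $\sigma$-semistable objects of class $\vv$ are stable.
\end{Defi}

This is the component used in \cite{Bot21}. By \cite[Theorem 1.1]{Bri08} it is a whole connected component of $\Stab(X)$. We do not use that theorem, whose proof needs the existence of spherical sheaves.

\begin{Prop}[{\cite[Section 9]{Bri08}, \cite[Proposition 3.3]{BM11}}]\label{prop:chambers}
Let $\vv$ be primitive. The $\vv$-generic stability conditions form a dense open subset of $\pi^{-1}(\cP_0(X))$, which contains the complement of the walls. On this subset, the set of stable objects of class $\vv$ is locally constant.
\end{Prop}

We need the large volume limit only in rank one.

\begin{Thm}[{\cite[Section 14]{Bri08}, \cite[Section 6]{Tod08}}]\label{thm:largevolume}
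Let $H$ be ample, $n\geq0$ and $\vv=(1,0,1-n)$. For $\alpha\gg0$ the stability condition $\sigma_{\alpha H,-H}$ is $\vv$-generic, and its stable objects of class $\vv$ and phase in $(0,1]$ are the ideal sheaves of subschemes of length $n$.
\end{Thm}

\subsection{Two kinds of autoequivalences}
Let $G$ be the group of autoequivalences of $D^b(X)$ generated by the tensor products with line bundles $L$ and by the spherical twist $\ST$ around $\cO_X$ \cite{ST01}. These generators act on $H^*(X,\Z)$ by the Hodge isometries
\[
(r,D,s)\cdot e^L=\big(r,\ D+rL,\ s+D.L+\tfrac r2L^2\big),\qquad \ST(r,D,s)=(-s,D,-r).
\]
The next lemma is due to Hartmann \cite{Har12}. We include a proof, along the lines of \cite{Har12,Bot21}, to show that it needs only the results above.

\begin{Lem}\label{lem:preserve}
The group $G$ preserves $\Stab^\dagger(X)$.
\end{Lem}

\begin{proof}
Autoequivalences permute the components of $\pi^{-1}(\cP_0(X))$, so for tensor products this follows from Theorem \ref{thm:bridgeland}(2). It remains to find a $\sigma_{\omega,B}$ in the component $\ST^{-1}(\Stab^\dagger(X))$.

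Put $\pp:=v(\cO_x)=(0,0,1)$. We have $\ST(\cO_x)=I_x[1]$. By Theorem \ref{thm:largevolume} and Proposition \ref{prop:chambers}, our component contains a non-empty open set on which all $\cO_x$ are stable of the same phase. Choose $\sigma$ very general in this set, so that the only $\ww\in N(X)$ with $Z_\sigma(\ww)\in\R Z_\sigma(\pp)$ are the multiples of $\pp$. A positive plane has an oriented orthogonal basis of two vectors of equal length and of ranks $1$ and $0$. So, acting by the connected group $\widetilde{\mathrm{GL}}{}_2^+(\R)$, we may assume that $\pi(\sigma)=e^{B+i\omega}$ with $\omega^2>0$, and that the $\cO_x$ have phase $1$.

For $t\geq1$ we have $\Im(e^{B+it\omega},\ww)=t\,\Im Z_\sigma(\ww)$, which vanishes only for $\ww\in\Z\pp$. Thus the ray $e^{B+it\omega}$ lies in $\cP_0(X)$, and it lifts to a path $\sigma_t$ starting at $\sigma$. Each $\sigma_t$ is $\pp$-generic, because the classes of the stable factors of a semistable object of class $\pp$ must be positive multiples of $\pp$. By Proposition \ref{prop:chambers} the $\cO_x$ stay stable of phase $1$. Theorem \ref{thm:bridgeland}(3) now gives $\sigma_t=\sigma_{t\omega,B}$ for $t\gg0$.
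\end{proof}

\section{Review: Moduli spaces and the Mukai homomorphism}\label{sec:moduli}

Here we recall the general properties of $M_\sigma(\vv)$, all of which allow it to be empty. We also define the equivalence relation used in the proof.

A smooth projective variety is \emph{hyperk\"ahler} if it is simply connected and its holomorphic $2$-forms are the multiples of a symplectic form. We count a point as a degenerate example. The second cohomology of such a variety carries the Beauville--Bogomolov form, which for a K3 surface is the intersection form. In a smooth proper family with projective fibres over a connected base, if one fibre is hyperk\"ahler then all are, and the form is locally constant \cite{Bea83}.

A \emph{triple} $(X,\vv,\sigma)$ consists of a K3 surface $X$, a primitive $\vv\in N(X)$ with $\vv^2\geq-2$, and a $\vv$-generic $\sigma\in\Stab^\dagger(X)$. The phase of a stable object of class $\vv$ is determined up to an even shift, and we always fix it.

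\begin{Thm}[\cite{Lie06,Tod08,Ina11,BL+21}]\label{thm:moduli}
For every triple, the stack of $\sigma$-stable objects of class $\vv$ is a $\mathbb G_m$-gerbe over a smooth proper algebraic space $M_\sigma(\vv)$. This space is either empty or of pure dimension $\vv^2+2$.
\end{Thm}

\begin{Cor}\label{cor:projective}
For every triple, $M_\sigma(\vv)$ is projective.
\end{Cor}

\begin{proof}
By Proposition \ref{prop:chambers} we may assume that $Z_\sigma$ takes values in $\Q+i\Q$. The Positivity Lemma \cite[Theorem 4.1 and Remark 4.6]{BM14} then gives a rational divisor class on $M_\sigma(\vv)$, whose degree on a curve is positive unless the objects parameterized by the curve all have the same stable factors. Our objects are stable, so the degree is positive on every curve. A smooth proper algebraic space over $\C$ which has a Cartier divisor of positive degree on every curve is projective \cite[Corollary 3.4]{VP21}.
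\end{proof}

Write $M=M_\sigma(\vv)$. The universal complex $\cU$ on $M\times X$ is in general twisted. Let $V$ be a perfect complex of non-zero rank on $M$ with the opposite twist. For example, take the dual of $Rp_{M*}(\cU\otimes p_X^*L)$, where $L$ is a line bundle with $\chi(E\otimes L)\neq0$ for $E$ of class $\vv$. The untwisted complex $\cE:=\cU\otimes p_M^*V$ is called a \emph{quasi-universal family}.

\begin{Defi}\label{def:theta}
The \emph{Mukai homomorphism} $\theta_\vv\colon\vv^\perp\to H^2(M,\Q)$ is
\[
\theta_\vv(\xx):=\frac1{\rk V}\Big[p_{M*}\big(\ch(\cE)\cdot p_X^*(\xx^\vee\sqrt{\td_X})\big)\Big]_{H^2},
\]
where $(r,D,s)^\vee=(r,-D,s)$.
\end{Defi}

Changing $V$ adds a term proportional to $(\vv,\xx)=0$, so $\theta_\vv$ is well defined. It is a morphism of Hodge structures, since $\ch(\cE)$ is algebraic.

\begin{Defi}\label{def:equivalent}
Two triples are \emph{equivalent}, written $(X,\vv,\sigma)\sim(X',\vv',\sigma')$, if there exist
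\begin{enumerate}
\item a chain of smooth proper families with projective fibres, over connected curves, joining $M_\sigma(\vv)$ to $M_{\sigma'}(\vv')$, and
\item an isometry $g\colon H^*(X,\Z)\to H^*(X',\Z)$ with $g\vv=\vv'$,
\end{enumerate}
such that parallel transport along the chain takes $\theta_\vv$ to $\theta_{\vv'}\circ g$.
\end{Defi}

\begin{Lem}\label{lem:equivalent}
If the Main Theorem holds for a triple, it holds for all equivalent triples. Moreover, $(X,\vv,\sigma)\sim(X,\Phi\vv,\Phi\sigma)$ for every $\Phi\in G$.
\end{Lem}

\begin{proof}
A smooth proper family is topologically locally trivial. So it preserves non-emptiness and integral cohomology, and we recalled above that it preserves hyperk\"ahler varieties and their forms. This gives the first claim.

By Lemma \ref{lem:preserve}, $(X,\Phi\vv,\Phi\sigma)$ is a triple. The Fourier--Mukai functor $\Phi$ identifies the two moduli spaces and takes a quasi-universal family to a quasi-universal family. By Grothendieck--Riemann--Roch it acts on the class $\ch(\cE)\sqrt{\td_X}\in H^*(M,\Q)\otimes H^*(X,\Q)$ as $\id\otimes\Phi$. Up to the factor $-1/\rk V$, the class $\theta_\vv(\xx)$ is the degree two part of its Mukai pairing with $\xx$. Since $\Phi$ is an isometry, $\theta_{\Phi\vv}(\Phi\xx)=\theta_\vv(\xx)$.
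\end{proof}

\begin{Ex}\label{ex:hilbert}
For $\vv=(1,0,1-n)$ and $\sigma$ as in Theorem \ref{thm:largevolume}, we have $M_\sigma(\vv)=\Hilb^n(X)$, and we can take for $\cE$ the ideal sheaf of the universal subscheme $\Xi$. For $n=0$ this is a point. For $n\geq1$ the lattice $\vv^\perp$ is spanned by $H^2(X,\Z)$ and $(1,0,n-1)$, and
\[
\theta_\vv(0,D,0)=p_{M*}([\Xi]\cdot p_X^*D),\qquad\theta_\vv(1,0,n-1)=-c_1(p_{M*}\cO_\Xi).
\]
For $n=1$ this induces the identity of $\vv^\perp/\Z\vv=H^2(X,\Z)$. For $n\geq2$, Beauville \cite[Sections 6 and 9]{Bea83} shows that $\Hilb^n(X)$ is hyperk\"ahler, and that these classes identify its second cohomology with the lattice $H^2(X,\Z)\oplus\langle2-2n\rangle$. So the Main Theorem holds for this triple.
\end{Ex}

\section{Deformation to Picard rank one}\label{sec:families}

In this section a \emph{polarization} is a primitive ample class $H$, and its degree is $H^2=2d$. We put
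\[
N_H:=\Z\oplus\Z H\oplus\Z\subset N(X),
\]
and we identify these lattices for all polarized K3 surfaces of degree $2d$. The moduli space of such surfaces is irreducible. Its very general member has Picard group $\Z H$, and some members have $\rho\geq2$; see \cite{Huy16}. The aim of the section is to transport paths of stability conditions to the very general member.

\begin{Prop}\label{prop:transport}
Let $(X,H)$ and $(Y,H)$ be polarized K3 surfaces of the same degree, with $\Pic(Y)=\Z H$. There exist a manifold $\cR$ and continuous open maps with dense image
\[
\Stab^\dagger(X)\longleftarrow\cR\longrightarrow\Stab^\dagger(Y),
\]
written $\us\mapsto\sigma_X$ and $\us\mapsto\sigma_Y$, with the following properties.
\begin{enumerate}[{\rm (1)}]
\item The central charge of $\sigma_Y$ is the restriction to $N(Y)=N_H$ of that of $\sigma_X$.
\item There is a locally finite union $\cZ\subset\Stab^\dagger(X)$ of complex hypersurfaces such that every path in $\Stab^\dagger(X)\setminus\cZ$ lifts to $\cR$.
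\item Let $\vv\in N_H$ be primitive with $\vv^2\geq-2$. If $\sigma_X$ and $\sigma_Y$ are $\vv$-generic, then $(X,\vv,\sigma_X)\sim(Y,\vv,\sigma_Y)$.
\end{enumerate}
\end{Prop}

\subsection{Stability conditions over a curve}
Let $\cX\to C$ be a smooth projective family of K3 surfaces over a smooth connected quasi-projective curve, with a relatively ample line bundle $H$ of degree $2d$. On each fibre, the orthogonal projection
\[
\pr(r,D,s):=\Big(r,\frac{D.H}{2d}H,s\Big)
\]
takes values in $N_H^\vee:=\Z\oplus\Z\frac{H}{2d}\oplus\Z$. The Hodge index theorem gives $\pr(\ww)^2\geq\ww^2$ for every algebraic class $\ww$.

Let $\Lambda$ be a free abelian group of finite rank, with a Euclidean norm on $\Lambda_\R$. For every point $c\in C$, closed or not, fix a homomorphism $\lambda$ from the numerical Grothendieck group of $\cX_c$ to $\Lambda$. Assume that $\lambda(E_t)$ is locally constant in every family of objects $E_t$ parameterized by a $C$-scheme. Following \cite[Definition 1.1]{BL+21}, a \emph{stability condition over $C$} with respect to $\lambda$ is a collection $\us=(\sigma_c)_{c\in C}$ of stability conditions on the fibres, with central charges $Z\circ\lambda$ for a single $Z\in\Hom(\Lambda,\C)$, such that:
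\begin{enumerate}[label=(S\arabic*)]
\item geometric stability is open in families, and after base change to a Dedekind scheme the $\sigma_c$ come from a Harder--Narasimhan structure;
\item there is $A>0$ with $\norm{\lambda(E)}\leq A\,|Z(\lambda(E))|$ for all semistable objects $E$ on all fibres;
\item the semistable objects of given phase and given class in $\Lambda$ form a bounded family.
\end{enumerate}
Condition (S1) concerns only the $\sigma_c$ and does not involve $\Lambda$. Semistability is preserved by field extensions, so (S2) can be tested on geometric fibres.

\begin{Thm}[\cite{BL+21,Per22}]\label{thm:relative}
In this setting the following hold.
\begin{enumerate}[{\rm (1)}]
\item For some $\alpha>0$ with $\alpha^2d>1$, the stability conditions $\sigma_{\alpha H,0}$ on the fibres form a stability condition over $C$ with respect to $\pr\circ\,v$.
\item The stability conditions over $C$ with respect to $\lambda$ form a manifold. Restriction to a fibre is continuous, and $\us\mapsto Z$ is a local homeomorphism. If $\us$ satisfies {\rm (S2)} with constant $A$, the local inverse at $\us$ is defined on the ball $\norm{Z'-Z}<1/A$.
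\item The $\us$-semistable objects of given phase and given class in $\Lambda$ form an algebraic stack of finite type over $C$. It has a good moduli space proper over $C$, and its stable locus is a $\mathbb G_m$-gerbe over its image.
\item If $\vv\in N_H$, the relative moduli space of stable objects with Mukai vector $\vv$ is smooth over $C$.
\end{enumerate}
\end{Thm}

Part (1) is \cite[Theorem 1.3]{BL+21}; using $v$ instead of $\ch$ in the central charge only shifts $\alpha^2$ by $1/d$ and rescales the imaginary part. Part (2) is \cite[Theorem 22.2]{BL+21} for the quadratic form $A^2|Z(-)|^2-\norm{-}^2$, which is negative definite on $\ker Z'$ for all $Z'$ in the ball. Part (3) is \cite[Theorems 1.4 and 21.24]{BL+21}. Part (4) is the relative form of Mukai's smoothness theorem \cite[Theorem 1.4]{Per22}.

\subsection{Transporting stability conditions}
We apply Theorem \ref{thm:relative} to a homomorphism $\lambda$ which records the whole Mukai vector on the fibre $X$.

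\begin{proof}[Proof of Proposition \ref{prop:transport}]
Choose a family $\cX\to C$ as above, with fibres $(X,H)$ and $(Y,H)$ over two distinct points $0$ and $1$.

\textbf{The lattice.} Let $\Lambda:=N(X)+N_H^\vee\subset N(X)_\Q$, and define
\[
\lambda(E):=\begin{cases}v(E)&\text{on the fibre over }0,\\ \pr(v(E))&\text{on all other fibres.}\end{cases}
\]
We check that $\lambda$ is constant on a family $E_t$ parameterized by $T\to C$, where we may take $T$ irreducible and of finite type. This is clear if $T$ maps to a closed point. Suppose that $T$ dominates $C$. The Picard group of the geometric generic fibre of $\cX$ embeds in $\Pic(Y)$ by specialization, so it is $\Z H$. Hence $c_1(E_t)$ is a multiple of $H$ for the generic $t$, and therefore for all $t$. So $\lambda(E_t)=\pr(v(E_t))$ for all $t$, and this is constant.

We identify $\Hom(\Lambda,\C)$ with $N(X)_\C$ by the Mukai pairing.

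\textbf{The support property.} Put
\begin{align*}
\Sigma&:=\{\ww\in N(X)\cup N_H^\vee\mid\ww\neq0,\ \ww^2\geq-2\},\\
\cP'&:=\{\Omega\in\cP(X)\mid(\Omega,\ww)\neq0\text{ for all }\ww\in\Sigma\}\subset\cP_0(X).
\end{align*}
By \eqref{eq:norm}, only finitely many $\ww\in\Sigma$ satisfy $|(\Omega,\ww)|\leq1$ for some $\Omega$ in a given compact subset of $\cP(X)$. So $\cP'$ is the complement in $\cP(X)$ of a locally finite union of hyperplanes. Moreover, if $K\subset\cP'$ is compact, then $|(\Omega,\ww)|$ is bounded below on $K\times\Sigma$ by some $\epsilon>0$. With $A_K^2:=a+2b/\epsilon^2$, inequality \eqref{eq:norm} gives
\[
\norm\ww\leq A_K\,|(\Omega,\ww)|\qquad\text{for }\Omega\in K,\ \ww\in\Sigma .
\]
By \eqref{eq:mukai}, a stable object $E$ on a geometric fibre has $\lambda(E)\in\Sigma$. Summing over stable factors, we conclude:
\begin{equation}\label{eq:uniform}
\text{every collection $(\sigma_c)$ with central charge in $K$ satisfies (S2) with $A=A_K$.}
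\end{equation}

\textbf{The manifold $\cR$.} Let $\us^\circ$ be the collection of Theorem \ref{thm:relative}(1). Its central charge $e^{i\alpha H}$ lies in $\cP_0(X)$. A non-zero vector of $N_H^\vee$ orthogonal to it has the form $(r,0,r\alpha^2d)$, and so has square $-2r^2\alpha^2d<-2$. Thus $e^{i\alpha H}\in\cP'$. It follows that $\us^\circ$ is also a stability condition over $C$ with respect to $\lambda$. Indeed (S1) is unchanged, (S2) holds by \eqref{eq:uniform}, and (S3) is inherited because $\lambda(E)$ determines $\pr(v(E))$.

Among the stability conditions over $C$ with respect to $\lambda$ whose central charge lies in $\cP'$, let $\cR$ be the connected component of $\us^\circ$. By \eqref{eq:uniform} and Theorem \ref{thm:relative}(2), every path in $\cP'$ starting at $e^{i\alpha H}$ lifts to a path in $\cR$ starting at $\us^\circ$.

Let $\us\in\cR$ have central charge $\Omega$. Then $\pi(\sigma_0)=\Omega$, and $\pi(\sigma_c)=\pr(\Omega)$ for closed points $c\neq0$. We have $\pr(\Omega)\in\cP(\cX_c)$, since $\pr$ does not decrease squares. If $\delta\in N(\cX_c)$ has square $-2$, then $\pr(\delta)\neq0$ because $H$ is ample. So $\pr(\delta)\in\Sigma$, and $(\pr(\Omega),\delta)=(\Omega,\pr(\delta))\neq0$. Therefore $\pi(\sigma_c)\in\cP_0(\cX_c)$ for every closed point $c$. As $\cR$ is connected and contains $\us^\circ$, we get $\sigma_c\in\Stab^\dagger(\cX_c)$.

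Set $\sigma_X:=\sigma_0$ and $\sigma_Y:=\sigma_1$. Property (1) holds by construction. Both maps are open, since on central charges they are the identity and the linear surjection $\pr$.

\textbf{Lifting paths.} Consider the preimage of $\cP'$ in $\Stab^\dagger(X)$, and the preimage of $\cP'\cap(N_H)_\C$ in $\Stab^\dagger(Y)$. Each contains $\sigma_{\alpha H,0}$. So each is the complement of a locally finite union of complex hypersurfaces in a connected manifold, and is therefore dense and connected. A path in either of them starting at $\sigma_{\alpha H,0}$ projects to a path in $\cP'$, which lifts to $\cR$. Since lifts under $\pi$ are unique, this lift restricts to the original path. This proves (2) and the density of both images.

\textbf{Moduli spaces.} Let $\vv$ and $\us$ be as in (3). Consider the stack of semistable objects $E$ with $\lambda(E)=\vv$. Mukai vectors are locally constant in families, so the condition $v(E)=\vv$ defines an open and closed substack. Its strictly semistable locus is closed by (S1). The image of this locus in $C$ is closed by Theorem \ref{thm:relative}(3), because the map to a good moduli space is closed. The image contains neither $0$ nor $1$, so it is finite, and we remove it from $C$.

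By Theorem \ref{thm:relative}(3) and (4), the spaces $M_{\sigma_c}(\vv)$ now form a smooth proper family over a connected curve containing $0$ and $1$. Its fibres are projective by Corollary \ref{cor:projective}. The construction of a quasi-universal family works over $C$, with $L$ a suitable power of $H$. Hence $\theta_\vv$ is a morphism of local systems, and (3) holds with $g$ given by parallel transport.
\end{proof}

\begin{Cor}\label{cor:deform}
Let $(X,H)$ and $(X',H)$ be polarized K3 surfaces of the same degree. Every triple $(X,\vv,\sigma)$ with $\vv\in N_H$ is equivalent to a triple $(X',\vv,\sigma')$.
\end{Cor}

\begin{proof}
Passing through a surface of Picard rank one, we may assume that one of $X,X'$ has Picard group $\Z H$. Take $\cR$ as in Proposition \ref{prop:transport}. By density, a small neighborhood of $\sigma$ has non-empty preimage in $\cR$. The image of this preimage in $\Stab^\dagger(X')$ is open, so it contains a $\vv$-generic $\sigma'$. Now apply Propositions \ref{prop:chambers} and \ref{prop:transport}(3).
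\end{proof}

\section{Avoiding the walls}\label{sec:walls}

Corollary \ref{cor:deform} gives no control on the chamber containing $\sigma'$. The result of this section shows that none is needed.

\begin{Thm}\label{thm:independence}
If $\rho(X)\geq2$, any two triples $(X,\vv,\sigma)$ and $(X,\vv,\sigma')$ are equivalent.
\end{Thm}

We begin with two lemmas on lattices. The first is standard in the subject; compare \cite{OG97,Yos01}.

\begin{Lem}\label{lem:twist}
Assume $\rho(X)\geq2$. Let $r\neq0$ be an integer, let $D\in\NS(X)$, and let $m=\gcd(r,D)$ be the largest integer dividing both. Then $D+r\NS(X)$ contains classes $mH$ with $H$ a polarization of arbitrarily large degree.
\end{Lem}

\begin{proof}
Dividing by $m$, we may assume $m=1$. Choose a basis $h_1,h_2,\dots$ of $\NS(X)$ with $h_1$ ample, and write $D=xh_1+D'$ with $D'$ in the span of the other basis vectors. Adding $rh_2$ if necessary, we have $D'\neq0$. No prime divides all of $x$, $r$ and $D'$. So by the Chinese remainder theorem there are arbitrarily large $y\equiv x\pmod r$ with $\gcd(y,D')=1$. Take $H=yh_1+D'$.
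\end{proof}

\begin{Lem}\label{lem:separate}
Assume $\rho(X)\geq2$. Let $\vv\in N(X)$ be primitive, and let $W\subset N(X)\setminus\Z\vv$ be finite. There exist $\Phi\in G$ and a polarization $H$ with $H^2>2$ such that $\Phi\vv$ has the form $(r,H,s)$ and $\Phi(W)\cap N_H=\emptyset$.
\end{Lem}

\begin{proof}
We apply elements of $G$ to $\vv=(r,D,s)$ and $W$ in three steps.

\textbf{Step 1:} \emph{we may assume $r\neq0$.} If $r=s=0$, tensor with a line bundle $L$ such that $D.L\neq0$, which makes $s\neq0$. If $r=0$ and $s\neq0$, apply $\ST$.

\textbf{Step 2:} \emph{we may also assume that $\gcd(r,D)=1$, and that $(0,0,1)$ lies in none of the planes $\Q\vv+\Q\ww$ with $\ww\in W$.} Let $m=\gcd(r,D)$. Lemma \ref{lem:twist} gives an infinite sequence of line bundles $L$ with
\[
\vv\cdot e^L=(r,mH_L,s_L),
\]
where $H_L$ is a polarization and $H_L^2\to\infty$. Since $\vv$ is primitive and $m$ divides $r$, we have $\gcd(m,s_L)=1$. Since $\vv^2=m^2H_L^2-2rs_L$, we may assume that $s_L\neq0$ for all these $L$.

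The vectors $e^{-L}$ are isotropic and pairwise non-proportional, and $(\vv,e^{-L})=-s_L\neq0$. A plane with three distinct isotropic lines is totally isotropic. So a plane through $\vv$ contains at most two of the $e^{-L}$, and we can choose $L$ with $e^{-L}$ in none of our finitely many planes. Tensoring with $L$ and then applying $\ST$ sends $\vv$ to $(-s_L,mH_L,-r)$ and $e^{-L}$ to $(0,0,-1)$, as required.

\textbf{Step 3:} \emph{the choice of $H$.} For $\ww\in W$ write
\[
r\ww-\rk(\ww)\vv=(0,D_\ww,s_\ww).
\]
This vector is non-zero, and by Step 2 it is not a multiple of $(0,0,1)$. Hence $D_\ww\neq0$. Tensoring $\vv$ and $\ww$ with a line bundle does not change $D_\ww$. By Lemma \ref{lem:twist}, such a tensor product brings $\vv$ to the form $(r,H,s)$, where $H$ is a polarization with $H^2>2$ and proportional to none of the $D_\ww$. Then no $\ww\in W$ lies in $N_H$, as otherwise $D_\ww\in\Z H$.
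\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:independence}]
Choose a connected, relatively compact open subset $U\subset\Stab^\dagger(X)$ containing $\sigma$ and $\sigma'$. By \eqref{eq:norm}, the set
\[
W:=\big\{\ww\in N(X)\setminus\Z\vv\ \big|\ \ww^2\geq-2,\ |Z_\tau(\ww)|\leq|Z_\tau(\vv)|\text{ for some }\tau\in U\big\}
\]
is finite. Apply the autoequivalence of Lemma \ref{lem:separate} to $\vv$, $\sigma$, $\sigma'$, $U$ and $W$. By Lemma \ref{lem:equivalent}, this reduces us to the case where
\[
\vv\in N_H\qquad\text{and}\qquad W\cap N_H=\emptyset
\]
for some polarization $H$.

Take $Y$, $\cR$ and $\cZ$ as in Proposition \ref{prop:transport}. The set $U\setminus\cZ$ is connected and dense in $U$. Moving $\sigma$ and $\sigma'$ slightly does not change their moduli spaces, so we may join them by a path in $U\setminus\cZ$. Lift it to a path $\us^t$ in $\cR$, for $t\in[0,1]$.

We claim that every $\sigma^t_Y$ is $\vv$-generic. Otherwise some object of class $\vv$ on $Y$ is strictly $\sigma^t_Y$-semistable. Let $\ww\in N(Y)=N_H$ be the class of one of its stable factors. Then $\ww^2\geq-2$ by \eqref{eq:mukai}. By Proposition \ref{prop:transport}(1), we have $Z_{\sigma^t_X}(\ww)=\mu Z_{\sigma^t_X}(\vv)\neq0$ for some $0<\mu<1$. In particular $\ww\notin\Z\vv$. So $\ww\in W\cap N_H$, a contradiction.

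By Proposition \ref{prop:chambers}, $\sigma_Y^0$ and $\sigma_Y^1$ have the same stable objects of class $\vv$, hence the same moduli space and Mukai homomorphism. Proposition \ref{prop:transport}(3) now gives
\[
(X,\vv,\sigma)\sim(Y,\vv,\sigma^0_Y)\sim(Y,\vv,\sigma^1_Y)\sim(X,\vv,\sigma').\qedhere
\]
\end{proof}

\section{Reduction to the Hilbert scheme}\label{sec:reduction}

We can now change the surface and the Mukai vector without keeping track of the stability condition.

\begin{proof}[Proof of the Main Theorem]
If $\vv^2<-2$, then $M_\sigma(\vv)$ is empty by \eqref{eq:mukai}. So let $\vv^2=2n-2$ with $n\geq0$. By Lemma \ref{lem:equivalent} we are free to replace $(X,\vv,\sigma)$ by an equivalent triple, and in particular to apply elements of $G$.

If $\Pic(X)=\Z H$, then $\vv\in N_H$, and Corollary \ref{cor:deform} lets us pass to a surface of higher Picard rank. Thus we may assume $\rho(X)\geq2$. By Lemma \ref{lem:separate} with $W=\emptyset$, we may assume that $\vv=(r,H,s)$, with $H$ a polarization of degree $2d\geq4$.

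Consider an elliptic K3 surface whose Picard group is generated by a section $S$ and a fibre $F$. On it, $S+(d+1)F$ is a polarization of degree $2d$. By Corollary \ref{cor:deform} we may assume that this is $(X,H)$. Then $F^2=0$ and $H.F=1$. Put $k=-1-s$ and $D=H+rkF$. Three generators of $G$ give
\[
(r,H,s)\xrightarrow{\ e^{kF}\ }(r,D,-1)\xrightarrow{\ \ST\ }(1,D,-r)\xrightarrow{\ e^{-D}\ }(1,0,1-n),
\]
where the last entry is determined by $\vv^2$.

We have reached a triple $(X,(1,0,1-n),\sigma)$ with $\rho(X)=2$. By Theorem \ref{thm:independence} it is equivalent to the triple of Example \ref{ex:hilbert}, for which the Main Theorem holds.
\end{proof}

\begin{thebibliography}{MYY14}

\bibitem[BL+21]{BL+21} Bayer, A., Lahoz, M., Macr\`i, E., Nuer, H., Perry, A., Stellari, P., Stability conditions in families, {\it Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 133} (2021), 157--325.

\bibitem[BM11]{BM11} Bayer, A., Macr\`i, E., The space of stability conditions on the local projective plane, {\it Duke Math. J.} {\bf 160} (2011), 263--322.

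\bibitem[BM14]{BM14} \bysame, Projectivity and birational geometry of Bridgeland moduli spaces, {\it J. Amer. Math. Soc.} {\bf 27} (2014), 707--752.

\bibitem[Bea83]{Bea83} Beauville, A., Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle, {\it J. Differential Geom.} {\bf 18} (1983), 755--782.

\bibitem[Bot21]{Bot21} Bottini, A., Stable sheaves on K3 surfaces via wall-crossing, eprint \texttt{arXiv:2103.09661}.

\bibitem[Bri07]{Bri07} Bridgeland, T., Stability conditions on triangulated categories, {\it Ann. of Math. (2)} {\bf 166} (2007), 317--345.

\bibitem[Bri08]{Bri08} \bysame, Stability conditions on K3 surfaces, {\it Duke Math. J.} {\bf 141} (2008), 241--291.

\bibitem[DM21]{DM21} Debarre, O., Macr\`i, E., Complete curves in the moduli space of polarized K3 surfaces and hyper-K\"ahler manifolds, eprint \texttt{arXiv:2108.00429}.

\bibitem[GH96]{GH96} G\"ottsche, L., Huybrechts, D., Hodge numbers of moduli spaces of stable bundles on K3 surfaces, {\it Internat. J. Math.} {\bf 7} (1996), 359--372.

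\bibitem[Har12]{Har12} Hartmann, H., Cusps of the K\"ahler moduli space and stability conditions on K3 surfaces, {\it Math. Ann.} {\bf 354} (2012), 1--42.

\bibitem[Huy97]{Huy97} Huybrechts, D., Birational symplectic manifolds and their deformations, {\it J. Differential Geom.} {\bf 45} (1997), 488--513.

\bibitem[Huy16]{Huy16} \bysame, {\it Lectures on K3 surfaces}, Cambridge University Press, Cambridge, 2016.

\bibitem[Ina11]{Ina11} Inaba, M., Smoothness of the moduli space of complexes of coherent sheaves on an abelian or a projective K3 surface, {\it Adv. Math.} {\bf 227} (2011), 1399--1412.

\bibitem[Kul90]{Kul90} Kuleshov, S., Stable bundles on a K3 surface, {\it Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 54} (1990), 213--220.

\bibitem[Lie06]{Lie06} Lieblich, M., Moduli of complexes on a proper morphism, {\it J. Algebraic Geom.} {\bf 15} (2006), 175--206.

\bibitem[MS17]{MS17} Macr\`i, E., Schmidt, B., Lectures on Bridgeland stability, in {\it Moduli of curves}, Springer, Cham, 2017, 139--211.

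\bibitem[MYY14]{MYY14} Minamide, H., Yanagida, S., Yoshioka, K., Some moduli spaces of Bridgeland's stability conditions, {\it Int. Math. Res. Not.} (2014), 5264--5327.

\bibitem[Muk84]{Muk84} Mukai, S., Symplectic structure of the moduli space of sheaves on an abelian or K3 surface, {\it Invent. Math.} {\bf 77} (1984), 101--116.

\bibitem[Muk87]{Muk87} \bysame, On the moduli space of bundles on K3 surfaces. I, in {\it Vector bundles on algebraic varieties}, Tata Inst. Fund. Res., Bombay, 1987, 341--413.

\bibitem[O'G97]{OG97} O'Grady, K., The weight-two Hodge structure of moduli spaces of sheaves on a K3 surface, {\it J. Algebraic Geom.} {\bf 6} (1997), 599--644.

\bibitem[PR18]{PR18} Perego, A., Rapagnetta, A., The moduli spaces of sheaves on K3 surfaces are irreducible symplectic varieties, eprint \texttt{arXiv:1802.01182}.

\bibitem[Per22]{Per22} Perry, A., The integral Hodge conjecture for two-dimensional Calabi--Yau categories, {\it Compos. Math.} {\bf 158} (2022), 287--333.

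\bibitem[ST01]{ST01} Seidel, P., Thomas, R., Braid group actions on derived categories of coherent sheaves, {\it Duke Math. J.} {\bf 108} (2001), 37--108.

\bibitem[Tod08]{Tod08} Toda, Y., Moduli stacks and invariants of semistable objects on K3 surfaces, {\it Adv. Math.} {\bf 217} (2008), 2736--2781.

\bibitem[VP21]{VP21} Villalobos-Paz, D., Moishezon spaces and projectivity criteria, eprint \texttt{arXiv:2105.14630}.

\bibitem[Yos99]{Yos99} Yoshioka, K., Irreducibility of moduli spaces of vector bundles on K3 surfaces, eprint \texttt{arXiv:math/9907001}.

\bibitem[Yos01]{Yos01} \bysame, Moduli spaces of stable sheaves on abelian surfaces, {\it Math. Ann.} {\bf 321} (2001), 817--884.

\end{thebibliography}
\end{document}
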